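\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\tilde v}
\newcommand{\ut}{\tilde u}
\newcommand{\htil}{\tilde h}
\newcommand{\pt}{\tilde p}
\newcommand{\mt}{\tilde m}
\newcommand{\Ut}{\tilde U}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1:} }

\title[A short proof of contraction for NSK]{A short proof of the contraction of viscous-dispersive shocks}
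\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B35, 76N10, 76N15}
\keywords{Navier--Stokes--Korteweg system, Viscous-dispersive shock, Contraction, Relative entropy, Nonlinear Poincar\'e inequality}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Eun, Kang and Kim that weak viscous-dispersive shocks of the Navier--Stokes--Korteweg system satisfy a weighted contraction, up to a shift, under arbitrarily large perturbations. The underlying nonlinear Poincar\'e inequality is obtained in a few lines by writing its cubic term as a covariance. Large values of the perturbation are controlled by one logarithmic bound. The argument also enlarges the range of parameters: it allows every adiabatic exponent $\gamma\ge1$, every viscosity exponent with $|\gamma-\alpha|\le1$, and every capillarity constant $0\le c\le\frac14$.
\end{abstract}

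\maketitle
\tableofcontents

\section{Introduction}

A viscous capillary fluid on the line, with specific volume $v>0$ and velocity $u$, is described in mass coordinates by the Navier--Stokes--Korteweg (NSK) system
\begin{equation}\label{NSK}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=\Big(\mu(v)\dfrac{u_x}{v}\Big)_x+\Big(\kappa(v)\Big(-\dfrac{v_{xx}}{v^5}+\dfrac{5v_x^2}{2v^6}\Big)-\dfrac{\kappa'(v)v_x^2}{2v^5}\Big)_x .
\end{cases}
\end{equation}
The pressure, viscosity and capillarity are taken to be
\begin{equation}\label{laws}
p(v)=v^{-\gamma},\qquad \mu(v)=bv^{-\alpha},\qquad \kappa(v)=c\,\mu(v)^2v^3 .
\end{equation}
A dilation of $(t,x)$ changes $b>0$ and no other parameter, so we set $b=\gamma$. Let $U_\pm=(v_\pm,u_\pm)$ be joined by a Lax shock of speed $\sigma$:
\begin{equation}\label{RH}
\sigma(v_+-v_-)=u_--u_+>0,\qquad \sigma(u_+-u_-)=p(v_+)-p(v_-).
\end{equation}
The associated \emph{viscous-dispersive shock} is the smooth traveling wave $\Ut=(\vt,\ut)(x-\sigma t)$ of \eqref{NSK} that tends to $U_\pm$ at $\pm\infty$, with derivatives tending to zero.

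We are concerned with the contraction of large perturbations of $\Ut$. The approach goes back to the relative entropy method of Dafermos \cite{Daf} and DiPerna \cite{DiP}, and to its weighted form, the method of $a$-contraction with shifts \cite{KV16}. Kang and Vasseur proved contraction for viscous shocks of scalar laws in \cite{KV17}, and for weak shocks of the barotropic Navier--Stokes system in \cite{KV21a,KV21b}. Their scheme was carried over to the Brenner--Navier--Stokes--Fourier system in \cite{EEK}, to isothermal flow in \cite{EEKO}, and to \eqref{NSK} by Eun, Kang and Kim \cite{EKK}. Since the estimate is invariant under dilations, it passes to the zero viscosity-capillarity limit, and this is how \cite{EKK} obtains the stability of Riemann shocks.

For small perturbations a linear Poincar\'e inequality is enough; see \cite{HKKL,KMV}. For large ones, a cubic term is as big as the quadratic terms, and the pressure and the diffusion coefficients are unbounded. In \cite{KV21a} the cubic term is handled by a nonlinear Poincar\'e inequality, whose proof reduces to a constrained inequality for an explicit polynomial. The proof in \cite{EKK} quotes a sharpened form of that inequality. It then treats large values through several truncations, a family of pointwise interpolation estimates, and a case distinction on the size of the dissipation. Our purpose is to replace both parts by short arguments.

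\subsection{Main result}
For $0\le c\le\frac14$ put
\[
\tau_1=\tfrac12\big(1+\sqrt{1-4c}\,\big),\qquad \tau_2=1-\tau_1,\qquad m(v)=\frac{\mu(v)}v=\gamma v^{-\alpha-1}.
\]
The effective velocities of a solution and of the shock are $h=u-\tau_1m(v)v_x$ and $\htil=\ut-\tau_1m(\vt)\vt'$. Let $Q$ be a primitive of $-p$, and write $F(v|\vt)=F(v)-F(\vt)-F'(\vt)(v-\vt)$ for any function $F$. The distance to the shock is measured by
\[
E(U|\Ut)=\tfrac12(h-\htil)^2+Q(v|\vt).
\]
Fix smooth monotone functions $\underline v,\underline u$ equal to $v_\pm,u_\pm$ for $\pm x\ge1$. As in \cite{EKK}, $\Xcal_T$ is the class of pairs $(v,u)$ with $\inf v>0$ and
\[
v-\underline v\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad u-\underline u\in C([0,T];H^1)\cap L^2(0,T;H^2).
\]

\begin{theorem}\label{thm:main}
Assume that
\begin{equation}\label{range}
\gamma\ge1,\qquad |\gamma-\alpha|\le1,\qquad 0\le c\le\tfrac14 .
\end{equation}
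For each $(v_-,u_-)\in\RR^+\times\RR$ there is $\delta_0\in(0,\frac12)$ with the following property. Let $0<\e<\e_0\coloneqq\delta_0^2$ and $\e/\delta_0<\lambda<\delta_0$, and let $(v_+,u_+)$ satisfy \eqref{RH} with $|p(v_+)-p(v_-)|=\e$. Then the weight
\[
a=1+\frac\lambda\e\Big(\max\{p(v_-),p(v_+)\}-p(\vt)\Big)
\]
is smooth and monotone, with limits $1$ and $1+\lambda$. For every $T>0$ and every solution $U\in\Xcal_T$ of \eqref{NSK} with initial datum $U_0$, there is a shift $X\in C^1([0,T])$ with $X(0)=0$ such that, for all $t\in[0,T]$,
\begin{equation}\label{contraction}
\begin{aligned}
&\int_\RR aE(U^X(t)|\Ut)\,d\xi+\delta_0\frac\e\lambda\int_0^t\!\!\int_\RR|\sigma a'|\,Q(v^X|\vt)\,d\xi\,ds\\
&\quad+\delta_0\tau_1\int_0^t\!\!\int_\RR a\,(v^X)^{\gamma-\alpha}\big|\partial_\xi\big(p(v^X)-p(\vt)\big)\big|^2d\xi\,ds\\
&\quad+\delta_0\tau_2\gamma\int_0^t\!\!\int_\RR a\,(v^X)^{-\alpha-1}\big|\partial_\xi(h^X-\htil)\big|^2d\xi\,ds
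\ \le\ \int_\RR aE(U_0|\Ut)\,d\xi ,
\end{aligned}
\end{equation}
where $U^X(t,\xi)=U(t,\xi+\sigma t+X(t))$. Moreover, for some function $f\ge0$,
\begin{equation}\label{shiftbound}
|\dot X|\le\frac2{\e^2}(1+f),\qquad \|f\|_{L^1(0,T)}\le2\int_\RR E(U_0|\Ut)\,d\xi .
\end{equation}
\end{theorem}

\begin{remark}
(1) Theorem \ref{thm:main} contains \cite[Theorem 1.1]{EKK}. That result assumes $1\le\gamma\le\frac54$, $0\le\alpha\le\gamma\le1+\frac\alpha3$ and $0\le c\le\frac9{100}$, which imply \eqref{range}. Its bound on $f$ has the factor $\lambda/(\delta_0\e)>4$ in place of $2$. Including $\sigma t$ in the shift only changes the constant in the bound on $\dot X$. We read the time integrals in that statement as running up to the current time, as its proof does.

(2) The interval $0\le c\le\frac14$ is the whole range of capillarities for which $\tau_1$ is real. The case $c=0$ gives the Navier--Stokes contraction estimates of \cite{KV21a,KV21b,EEKO} for solutions in $\Xcal_T$.
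\end{remark}

The frame of the proof is that of Kang and Vasseur \cite{KV21a,KV21b}. We take from them the weight, the use of the normalized shock pressure as a coordinate, the third-order expansion, and a saturated shift that reduces matters to states with small localized entropy. Within this frame, three observations shorten the work.
\begin{enumerate}
\item The cubic expression to be estimated is the integral of $\psi\cdot(\psi^2+2\delta\psi)$, and the shift controls the mean of the second factor. What is left is a covariance, to which the Cauchy--Schwarz inequality applies (Proposition \ref{prop:NPI}).
\item A single power of $\vt/v$ obeys a logarithmic bound and, together with the entropy, dominates every unbounded coefficient (Lemma \ref{lem:log}). Large values then cost one use of H\"older's inequality.
\item We truncate once, at a height that vanishes where the pressure perturbation is large. The truncated variable is then controlled by the two diffusions together (Lemma \ref{lem:pointwise}), which removes the condition $c\le\frac9{100}$.
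\end{enumerate}
To our knowledge the first and third observations are new in this theory. Their precedents, and those of the second, are indicated where they are used. Apart from basic facts on ordinary differential equations and Sobolev spaces, no outside result is needed.

Section \ref{sec:trans} rewrites the system in the variables $(v,h)$. Section \ref{sec:thm} reduces the theorem to an inequality at fixed time, Proposition \ref{prop:main}, and Section \ref{sec:prop} proves that inequality.

\section{Transformation of the system}\label{sec:trans}

We recall the change of unknown from \cite{EKK}, which builds on \cite{BD,CH,GL}. Since $\kappa=c\,m^2v^5$, the capillary stress in \eqref{NSK} equals $-c\,m(mv_x)_x$. Moreover $(mv_x)_t=(mu_x)_x$ and $\tau_1\tau_2=c$. Hence
\[
h_t+p(v)_x=\big(\tau_2mu_x-c\,m(mv_x)_x\big)_x=\tau_2(mh_x)_x .
\]
Set $\beta=\gamma-\alpha\in[-1,1]$, so that $m(v)=-v^\beta p'(v)$. In the coordinate $\xi=x-\sigma t$, the system becomes
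\begin{equation}\label{vh}
\begin{cases}
v_t=\sigma v_\xi+h_\xi-\tau_1\big(v^\beta p(v)_\xi\big)_\xi,\\
h_t=\sigma h_\xi-p(v)_\xi+\tau_2\big(m(v)h_\xi\big)_\xi,
\end{cases}
\end{equation}
and $(\vt,\htil)$ is a stationary solution. If $(v,u)\in\Xcal_T$, then $(v,h)$ belongs to
\[
\Hcal_T=\big\{(v,h):\ (v-\underline v,h-\underline u)\in C([0,T];H^1)\cap L^2(0,T;H^2),\ \inf v>0\big\}.
\]
We abbreviate $\pt=p(\vt)$ and $\mt=m(\vt)$. To a pair $(v,h)$ we associate
\[
w=p(v)-\pt,\qquad k=h-\htil,\qquad \eta=\tfrac12k^2+Q(v|\vt),
\]
and the dissipation
\[
\Dcal=\int_\RR a\big(\tau_1v^\beta w_\xi^2+\tau_2m(v)k_\xi^2\big)\,d\xi .
\]

\begin{theorem}\label{thm:vh}
Assume \eqref{range} and let $J\subset\RR^+$ be a compact interval. There is $\delta_0\in(0,\frac12)$ such that the following holds for every shock with $v_-<v_+$ in $J$ and $\e/\delta_0<\lambda<\delta_0$. For each solution $(v,h)\in\Hcal_T$ of \eqref{vh}, there are $X\in C^1([0,T])$ with $X(0)=0$ and a continuous $f\ge0$ such that $|\dot X|\le2\e^{-2}(1+f)$ and
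\begin{equation}\label{diffineq}
\frac d{dt}\int_\RR a\eta\,d\xi+\delta_0\Big(\frac\e\lambda\int_\RR\sigma a'\eta\,d\xi+\Dcal\Big)+f\le0\qquad\text{for a.e. }t,
\end{equation}
where $\eta$ and $\Dcal$ are evaluated at $(v,h)(t,\cdot+X(t))$.
\end{theorem}

Take $J=[v_-/2,2v_-]$. Integrating \eqref{diffineq} in time and using $a\le2$ gives Theorem \ref{thm:main} when $v_-<v_+$. The other case follows by the symmetry $(x,u,\sigma)\mapsto(-x,-u,-\sigma)$. From now on $v_-<v_+$, so $\sigma>0$.

\medskip
$\bullet$ \textbf{Notation:} We write $\delta=\e/\lambda$, so that $\lambda,\delta<\delta_0$ and $\e=\lambda\delta$. The constants $C,c_0,c_1$, and those implied by $O(\cdot)$, depend only on $\gamma,\alpha,J$. The number $\delta_0$ is taken small in terms of them. Note that $\frac12\le\tau_1\le1$ and $\alpha\ge0$.

\section{Proof of Theorem \ref{thm:vh}}\label{sec:thm}

\subsection{Preliminaries}
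Define
\[
y=\frac{p(v_-)-\pt}{\e},\qquad \Gamma=\frac{p''(v_-)}{2\sigma^5},
\]
so that $a=1+\lambda y$. For $\vt\in[v_-,v_+]$ we have
\begin{equation}\label{coeff}
p'(\vt)=-\sigma^2+O(\e),\qquad p''(\vt)=2\sigma^5\Gamma+O(\e).
\end{equation}

\subsubsection{Properties of small shocks}
Estimates of the following kind are known; see \cite{HKKL,EKK}. We include the usual invariant-region argument for monotone fronts (compare \cite{BS}).

\begin{lemma}\label{lem:profile}
For small $\e$ the shock exists and is unique up to translation. It converges exponentially at $\pm\infty$, together with its derivatives. The function $y$ increases from $0$ to $1$, and
\begin{equation}\label{profile}
\begin{gathered}
\vt^\beta y'=\Gamma\e\,y(1-y)\big(1+O(\e)\big),\\
\htil'=-\frac{\e y'}{\sigma}\big(1+O(\e)\big),\qquad \tau_2\big|(\mt\htil')'\big|\le C\e^2y'.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
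After one integration, the traveling wave equations are $\ut=u_--\sigma(\vt-v_-)$ and
\begin{equation}\label{ODE}
\mt\vt'=q,\qquad c\,\mt q'=F(\vt)-\sigma q,
\end{equation}
where $F(v)=p(v_-)-p(v)-\sigma^2(v-v_-)$. This function is strictly concave and vanishes at $v_\pm$. On $[v_-,v_+]$ it satisfies $|F'|\le K\sigma^2\e$ for a constant $K$. We claim that the connecting orbit exists, is unique, and satisfies
\begin{equation}\label{claim}
\sigma q=F(\vt)\big(1+O(\e)\big)>0,\qquad |q'|\le C\e\,\vt'.
\end{equation}
If $c=0$, then $\sigma q=F(\vt)$ and the claim is clear.

If $c>0$, then $(v_-,0)$ is a saddle. One of its unstable branches lies in the forward invariant quadrant $\{\vt<v_-,\ q<0\}$ and cannot reach $v_+$. On the other branch, as long as $\vt<v_+$, the ratio $\theta=\sigma q/F(\vt)$ solves
\[
c\,\mt\theta'=\sigma\big(1-\theta-c\,\sigma^{-2}F'(\vt)\theta^2\big).
\]
As $\xi\to-\infty$, $\theta$ tends to the positive zero of the right-hand side with $\vt=v_-$, which lies within $Kc\e$ of $1$. Where $|\theta-1|=3Kc\e\le\frac12$, the right-hand side has the sign of $1-\theta$. Thus $|\theta-1|\le3Kc\e$ throughout. Since $\sigma\mt\vt'=\theta F(\vt)$ and the zeros of $F$ are simple, $\vt$ increases to $v_+$ without reaching it and converges exponentially at both ends. So do its derivatives, by \eqref{ODE}. Finally $c\,\mt q'=(1-\theta)F(\vt)$, which completes \eqref{claim}.

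By the error formula for linear interpolation and \eqref{coeff},
\[
F(\vt)=\sigma^5\Gamma(\vt-v_-)(v_+-\vt)\big(1+O(\e)\big)=\sigma\Gamma\e^2y(1-y)\big(1+O(\e)\big).
\]
As $q=\e\vt^\beta y'$, this gives the first relation in \eqref{profile}. The second follows from $\htil'=-\sigma\vt'-\tau_1q'$ and $\vt'=\e y'/|p'(\vt)|$. The third follows from the second, because $\tau_2(\mt\htil')'=-\e y'-\sigma\htil'$ by \eqref{vh}.
\end{proof}

We may therefore regard any function $\phi$ of $\xi$ as a function of $y\in(0,1)$. Put
\[
\av\phi=\int_0^1\phi\,dy=\int_\RR\phi\,y'\,d\xi,\qquad I(\phi)=\int_0^1y(1-y)\phi_y^2\,dy .
\]
The first relation in \eqref{profile} gives
\begin{equation}\label{jacobian}
\Gamma\e\,I(\phi)=\big(1+O(\e)\big)\int_\RR\vt^\beta\phi_\xi^2\,d\xi,\qquad 0<y'\le C\e\,y(1-y).
\end{equation}

\subsubsection{Estimates on the relative quantities}
Large pressures will be measured by
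\[
g=(\vt/v)^{(\gamma+\alpha)/2}-1 .
\]
Below, $Q$ stands for $Q(v|\vt)$.

\begin{lemma}\label{lem:elem}
Let $\vt\in J$. For $v$ in a compact subset of $\RR^+$, and in particular where $Q\le1$, the quantities $|v-\vt|$, $|w|$, $|g|$ and $\sqrt Q$ are comparable. For all $v>0$,
\begin{gather}
|v-\vt|\le C(\sqrt Q+Q),\qquad |w|\le C(|g|+g^2),\label{elem1}\\
v^\beta w^2+v^{-\beta}(v^\beta-\vt^\beta)^2\le C(g^2+Q).\label{elem2}
\end{gather}
\end{lemma}

\begin{proof}
Each of the four quantities vanishes only at $v=\vt$, and exactly to first order. Also $Q\to\infty$ as $v\to0$ or $v\to\infty$. So it remains to check the inequalities at the two ends. As $v\to\infty$, $Q$ is comparable to $v$, $w$ is bounded, $|g|\to1$, and the left side of \eqref{elem2} is $O(v^{|\beta|})$. As $v\to0$, $g^2$ is comparable to $v^{-\gamma-\alpha}$, $w=O(v^{-\gamma})$, and the left side of \eqref{elem2} is $O(v^{-\gamma-\alpha}+v^{-|\beta|})$. We conclude by $|\beta|\le1\le\gamma\le\gamma+\alpha$.
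\end{proof}

\subsection{Relative entropy method}

\begin{lemma}\label{lem:identity}
Let $(v,h)\in\Hcal_T$ solve \eqref{vh} and let $X\in C^1([0,T])$. With all quantities evaluated at $(v,h)(t,\cdot+X(t))$,
\begin{equation}\label{identity}
\frac d{dt}\int_\RR a\eta\,d\xi=\dot XY+\lambda\av B+\Pcal_1+\Pcal_2-\Dcal,\qquad Y=\lambda\av A,
\end{equation}
where
\begin{align*}
A&=-\eta+\delta a\Big(v-\vt+\frac{\htil'}{\e y'}\,k\Big),\qquad\quad
B=wk-\sigma\eta+\delta a\,\frac{\sigma\,p(v|\vt)}{|p'(\vt)|},\\
\Pcal_1&=-\tau_1\int_\RR\Big(a'v^\beta ww_\xi+(a'w+aw_\xi)(v^\beta-\vt^\beta)\pt_\xi\Big)d\xi,\\
\Pcal_2&=\tau_2\int_\RR\Big(-a'm(v)kk_\xi+ak\big((m(v)-\mt)\htil'\big)_\xi\Big)d\xi .
\end{align*}
\end{lemma}

\begin{proof}
The shifted solution satisfies \eqref{vh} with the extra terms $\dot Xv_\xi$ and $\dot Xh_\xi$. Its difference from the shock lies in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$, which justifies the computation below. We have $\eta_t=kh_t-wv_t$ and
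\[
kh_\xi-wv_\xi=\eta_\xi+\htil'k-\pt_\xi(v-\vt),\qquad kk_\xi-w(v-\vt)_\xi=\eta_\xi+\vt'p(v|\vt).
\]
Subtracting the stationary equations for $(\vt,\htil)$, we obtain
\begin{align*}
\eta_t={}&\dot X\big(\eta_\xi+\htil'k-\pt_\xi(v-\vt)\big)+(\sigma\eta-wk)_\xi+\sigma\vt'p(v|\vt)\\
&+\tau_1w\big(v^\beta w_\xi+(v^\beta-\vt^\beta)\pt_\xi\big)_\xi+\tau_2k\big(m(v)k_\xi+(m(v)-\mt)\htil'\big)_\xi .
\end{align*}
Multiply by $a$ and integrate by parts, except in the term containing $m(v)-\mt$. Then use $a'=\lambda y'$ and $\pt_\xi=p'(\vt)\vt'=-\e y'$.
\end{proof}

\subsection{Main proposition and construction of the shift}
All errors will be compared with $\e M$, where
\[
M=\av\eta+\Dcal/\e .
\]

\begin{prop}\label{prop:main}
There is $c_1>0$ such that the following holds whenever $\delta_0$ is small enough. If $(v-\vt,h-\htil)\in H^1(\RR)$, $\inf v>0$ and $|Y|\le\e^2$, then
\[
\Rcal\coloneqq\lambda\av B+\Pcal_1+\Pcal_2-\Dcal+c_1\e M\ \le\ \frac{Y^2}{\e^4}.
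\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:vh}]
Let $\chi(s)=\max\{-1,\min\{s,1\}\}$ and consider
\begin{equation}\label{shift}
\dot X=-\frac1{\e^2}\,\chi\Big(\frac Y{\e^2}\Big)(1+2f),\qquad f=(\Rcal-1)_+,\qquad X(0)=0,
\end{equation}
where $Y$ and $\Rcal$ are evaluated at $(v,h)(t,\cdot+X)$. The right-hand side is continuous in $(t,X)$, because translations are continuous in $H^1$. It is bounded on $[0,T]\times\RR$, because $\Rcal$ is bounded in terms of the $L^\infty$ norms of $v,1/v,h$ and the $L^2$ norms of $v_\xi,h_\xi$. Peano's theorem provides a $C^1$ solution on $[0,T]$, and clearly $|\dot X|\le2\e^{-2}(1+f)$.

If $|Y|\le\e^2$, Proposition \ref{prop:main} gives $\Rcal\le1$. Then $f=0$ and $\dot XY=-Y^2/\e^4\le-\Rcal$. If $|Y|>\e^2$, then $\dot XY\le-1-2f\le-\Rcal-f$. In both cases \eqref{identity} yields
\[
\frac d{dt}\int_\RR a\eta\,d\xi+c_1\big(\e\av\eta+\Dcal\big)+f=\dot XY+\Rcal+f\le0 .
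\]
Since $\frac\e\lambda\int\sigma a'\eta\,d\xi=\sigma\e\av\eta$, this implies \eqref{diffineq} once $\delta_0\max\{1,\sigma\}\le c_1$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

\subsection{A nonlinear Poincar\'e inequality}
In this subsection, functions are bounded and locally absolutely continuous on $(0,1)$, with $I$ finite. Variances and covariances refer to $dy$.

The first inequality below is the Poincar\'e inequality used in \cite{KV17}. The second is the classical device of applying an $L^1$ gradient bound to a square. The kernel in its proof is that of Hoeffding's covariance formula \cite{Hoe}.

\begin{lemma}\label{lem:var}
We have $\Var\phi\le\frac12I(\phi)$ and $\Var(\phi^2)\le4\av{\phi^2}I(\phi)$.
\end{lemma}

\begin{proof}
Start from $\Var\phi=\iint_{r<s}\big(\int_r^s\phi_y\,dy\big)^2dr\,ds$. By the Cauchy--Schwarz inequality and Fubini's theorem,
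\[
\Var\phi\le\int_0^1\phi_y^2\Big(\iint_{r<y<s}(s-r)\,dr\,ds\Big)dy=\tfrac12I(\phi).
\]
Next, expand the square in the same formula as a double integral in $y$ and $z$. The pairs $(r,s)$ that enclose both points form a set of area
\[
\min\{y,z\}\big(1-\max\{y,z\}\big)\le\sqrt{y(1-y)}\sqrt{z(1-z)}.
\]
Hence $\sqrt{\Var\phi}\le\int_0^1\sqrt{y(1-y)}\,|\phi_y|\,dy$. Apply this to $\phi^2$ and use the Cauchy--Schwarz inequality.
\end{proof}

The next statement takes the place of the nonlinear Poincar\'e inequalities of \cite{KV21a} and \cite[Section 4.1]{EKK}, in which the unknown is $\psi/\delta$. Its constant $2\sqrt2/3$ is not optimal; we only need that it is less than $1$.

\begin{prop}\label{prop:NPI}
Let $\delta>0$ and $Z=\av{\psi^2+2\delta\psi}$. Then
\[
\av{\delta\psi^2+\tfrac23\psi^3}\le-\frac\delta3\av{\psi^2}+\frac{2\sqrt2}3\,\delta I(\psi)+\frac23|Z|\Big(\av{\psi^2}^{1/2}+2I(\psi)^{1/2}\Big).
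\]
\end{prop}

\begin{proof}
Write $I=I(\psi)$, $z=\sqrt{\Var\psi}$ and $N^2=\av{(\psi+\delta)^2}=\delta^2+Z$. Applying Lemma \ref{lem:var} to $\psi+\delta$, we find
\[
\av{\psi^3+2\delta\psi^2}=\av\psi Z+\Cov\big(\psi,(\psi+\delta)^2\big)\le\av{\psi^2}^{1/2}|Z|+2zN\sqrt I .
\]
Since $z\le N$, we have $z(N-\delta)\le|N^2-\delta^2|=|Z|$. Also $z\le\sqrt{I/2}$. Therefore
\[
2zN\sqrt I\le\sqrt2\,\delta I+2|Z|\sqrt I .
\]
Multiply the resulting inequality by $\frac23$ and subtract $\frac\delta3\av{\psi^2}$.
\end{proof}

\subsection{Control of large values}
For the rest of the paper, $(v,h)$ is as in Proposition \ref{prop:main}. The first bound below is the localized smallness of \cite{KV21a}. A logarithmic pointwise bound also appears there, as a step toward the nonlinear Poincar\'e inequality. Here we apply one to the untruncated function $g$.

\begin{lemma}\label{lem:log}
Let $L(y)=-\log\big(y(1-y)\big)$. Then
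\begin{equation}\label{log}
\av\eta\le C\delta^2,\qquad \int_\RR g_\xi^2\,d\xi\le C\e M,\qquad g^2\le CML(y).
\end{equation}
In particular,
\begin{equation}\label{logcons}
\av{g^8}^{1/4}\le CM,\qquad y'(1+g^2)\le C\e(1+M).
\end{equation}
\end{lemma}

\begin{proof}
The definition of $A$, together with \eqref{profile} and \eqref{elem1}, gives
\[
\av\eta\le\frac{|Y|}\lambda+C\delta\av{|v-\vt|+|k|}\le\lambda\delta^2+C\delta\big(\av\eta^{1/2}+\av\eta\big).
\]
Hence $\av\eta\le C\delta^2$.

Differentiating $1+g=(p(v)/\pt)^{(\gamma+\alpha)/(2\gamma)}$, we get
\[
g_\xi=\frac{\gamma+\alpha}{2\gamma}\,\vt^{(\gamma+\alpha)/2}\,v^{\beta/2}\Big(w_\xi+\frac{\e y'}{\pt}\,w\Big).
\]
By \eqref{jacobian} and \eqref{elem2}, it follows that
\begin{equation}\label{Ig}
\e I(g)\le C\int_\RR g_\xi^2\,d\xi\le C\Dcal+C\e^3\av{g^2+Q}\le C\e\big(M+\e^2\av{g^2}\big).
\end{equation}
Choose $y_0\in[\frac14,\frac34]$ with $\eta(y_0)\le2\av\eta\le1$. Then $g(y_0)^2\le CM$ by Lemma \ref{lem:elem}. Moreover
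\[
|g(y)-g(y_0)|^2\le I(g)\Big|\int_{y_0}^y\frac{dz}{z(1-z)}\Big|\le2I(g)L(y).
\]
Since $L>1$, we conclude that $g^2\le C(M+\e^2\av{g^2})L$. Integrate in $y$ and absorb the last term, which is finite because $g$ is bounded. This gives $\av{g^2}\le CM$, and \eqref{log} follows. For \eqref{logcons}, note that $L^4$ is integrable and $y(1-y)L$ is bounded.
\end{proof}

\subsection{Estimates on the parabolic terms}

\begin{lemma}\label{lem:para}
We have $|\Pcal_1|+|\Pcal_2|\le C\lambda\e M$.
\end{lemma}

\begin{proof}
Recall that $a'=\lambda y'$ and $|\pt_\xi|=\e y'\le\lambda y'$. Young's inequality, \eqref{elem2} and $y'\le C\e$ give
\[
|\Pcal_1|\le C\lambda\int_\RR\Big(v^\beta w_\xi^2+(y')^2(g^2+Q)\Big)d\xi\le C\lambda\e M .
\]
For $\Pcal_2$, observe that $m(v)=\mt(1+g)^\nu$ with $\nu=\frac{2(\alpha+1)}{\gamma+\alpha}\in[1,2]$. Thus $m(v)\le C(1+g^2)$ and, by \eqref{profile},
\[
\tau_2\big|\big((m(v)-\mt)\htil'\big)_\xi\big|=\tau_2\big|\big(((1+g)^\nu-1)\,\mt\htil'\big)_\xi\big|\le C\e y'(1+|g|)\big(|g_\xi|+\e|g|\big).
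\]
Using Young's inequality and then Lemma \ref{lem:log}, we obtain
\begin{align*}
|\Pcal_2|&\le C\lambda\int_\RR\Big(\tau_2m(v)k_\xi^2+g_\xi^2+(y')^2(1+g^2)k^2\Big)d\xi+C\e^2\av{|k|(|g|+g^2)}\\
&\le C\lambda\e\Big(M+(1+M)\av{k^2}+(\sqrt M+M)\av{k^2}^{1/2}\Big).
\end{align*}
The claim follows because $\av{k^2}\le2\av\eta\le C\min\{1,M\}$.
\end{proof}

\subsection{Estimates on the hyperbolic and shift terms}
Let $\rho>0$ be a small constant, fixed in the next lemma. Our only truncation is
\[
\psi=\max\big\{-\ell,\ \min\{\tau_1w+\tau_2\sigma k,\ \ell\}\big\},\qquad \ell=\tfrac12(\rho-|w|)_+ .
\]
Set also
\[
j=\sigma k-w,\qquad \Omega=\{|w|+\sigma|k|\le\rho/3\},\qquad
e=\begin{cases}j^2&\text{on }\Omega,\\ \eta&\text{off }\Omega.\end{cases}
\]
On $\Omega$ we have $\ell\ge\rho/3$, so the truncation is inactive and
\begin{equation}\label{coords}
w=\psi-\tau_2j,\qquad \sigma k=\psi+\tau_1j,\qquad |\psi|,|j|\le\rho .
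\end{equation}
These coordinates diagonalize the dissipation to leading order. Coordinates with this property are used for small perturbations of general systems in \cite{KMV}.

\begin{lemma}\label{lem:pointwise}
The constant $\rho$ can be chosen, depending only on $\gamma,\alpha,J$, so that
\begin{equation}\label{diss}
\frac{2\sqrt2}3\,\Gamma\e\,I(\psi)\le\frac{19}{20}\,\Dcal,
\end{equation}
and so that, for some $c_0>0$, the following hold at every point:
\begin{gather}
C^{-1}\eta\le\psi^2+e\le C\eta,\label{equiv}\\
B\le\Gamma\big(\delta\psi^2+\tfrac23\psi^3\big)-c_0e+C\big(\delta(\lambda+\delta)\psi^2+\psi^4+g^2\eta^{3/4}\big),\label{Bpt}\\
\big|\sigma^2A+\psi^2+2\delta\psi\big|\le Ce+C(\delta+|\psi|)(\sqrt e+\psi^2)+C\e|\psi|.\label{Apt}
\end{gather}
\end{lemma}

\begin{proof}
Assume $\rho\le\min\{1,\frac12\min_Jp\}$, so that $|w|\le\rho$ confines $v$ to a fixed compact subset of $\RR^+$. The constants in Steps 1 and 2 do not depend on $\rho$.

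\step1 {\it The dissipation.} On $\{|w|\ge\rho\}$ we have $\psi=0$, and hence $\psi_\xi=0$ a.e. At almost every other point, $\psi_\xi$ is either $\tau_1w_\xi+\tau_2\sigma k_\xi$ or $\pm\frac12w_\xi$. By convexity and $\frac14\le\tau_1$,
\[
\psi_\xi^2\le\big(\tau_1w_\xi^2+\tau_2\sigma^2k_\xi^2\big)\mathbf 1_{\{|w|<\rho\}} .
\]
On $\{|w|<\rho\}$, both $v^\beta$ and $m(v)/\sigma^2$ equal $\vt^\beta(1+O(\rho+\e))$. As $a\ge1$, \eqref{jacobian} gives $\Gamma\e I(\psi)\le(1+C\rho+C\e)\Dcal$. Since $2\sqrt2/3<19/20$, we get \eqref{diss} for small $\rho$ and $\e$.

\step2 {\it On $\Omega$.} Here \eqref{equiv} follows from \eqref{coords} and Lemma \ref{lem:elem}. View $v$ as a function of $w$. Taylor's formula gives
\[
v-\vt=\frac w{p'(\vt)}-\frac{p''(\vt)}{2p'(\vt)^3}\,w^2+O(|w|^3).
\]
Using $dQ=-w\,dv$, $p(v|\vt)=w-p'(\vt)(v-\vt)$ and \eqref{coeff}, we deduce
\[
\sigma Q=\frac{w^2}{2\sigma}-\frac23\Gamma w^3+O(\e w^2+w^4),\qquad
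\frac{\sigma\,p(v|\vt)}{|p'(\vt)|}=\Gamma w^2+O(\e w^2+|w|^3).
\]
Now $wk-\frac\sigma2k^2=\frac{w^2-j^2}{2\sigma}$, $a=1+O(\lambda)$, $\e=\delta\lambda$ and $\delta|w|^3\le\delta^2w^2+w^4$. Together with \eqref{profile}, these give
\begin{align*}
B&=-\frac{j^2}{2\sigma}+\Gamma\big(\delta w^2+\tfrac23w^3\big)+O\big(\delta(\lambda+\delta)w^2+w^4\big),\\
\sigma^2A&=-\tfrac12(w^2+\sigma^2k^2)-\delta(w+\sigma k)+O\big(|w|^3+\delta w^2+\e|w|+\e|k|\big).
\end{align*}
Substituting \eqref{coords} in the second line gives \eqref{Apt}. In the first line, replacing $w$ by $\psi$ costs at most
\[
C|j|(\delta|\psi|+\psi^2)+C(\delta+\rho)j^2\le\frac{j^2}{4\sigma}+C(\delta^2\psi^2+\psi^4),
\]
provided $\rho$ and $\delta$ are small. This proves \eqref{Bpt} on $\Omega$ for any $c_0\le1/(4\sigma)$. We now fix $\rho$.

\step3 {\it Off $\Omega$.} Here $\eta\ge1/C$ by Lemma \ref{lem:elem}. Hence, by \eqref{elem1} and $|\psi|\le\rho$,
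\[
1+|\psi|+|k|\le C\sqrt\eta,\qquad |v-\vt|\le C\eta .
\]
These bounds give \eqref{equiv} and \eqref{Apt}. Combined with $|w|\le C(|g|+g^2)$, they also give
\begin{align*}
wk&\le C(|g|+g^2)\sqrt\eta\le\tfrac\sigma4\eta+Cg^2\eta^{3/4},\\
\delta a\,\frac{\sigma\,p(v|\vt)}{|p'(\vt)|}&\le C\delta(\eta+g^2)\le\tfrac\sigma4\eta+Cg^2\eta^{3/4},\\
-\Gamma\big(\delta\psi^2+\tfrac23\psi^3\big)&\le C\psi^2\sqrt\eta\le\tfrac\sigma4\eta+C\psi^4 .
\end{align*}
Adding these three lines to $-\sigma\eta$ proves \eqref{Bpt} off $\Omega$ for any $c_0\le\sigma/4$.
\end{proof}

\subsection{Conclusion of the proof}
By \eqref{equiv}, \eqref{log} and \eqref{diss},
\begin{equation}\label{sizes}
\av{\psi^2}+\av e\le C\min\{\delta^2,M\},\qquad I(\psi)\le CM .
\end{equation}
Lemma \ref{lem:var} and H\"older's inequality with \eqref{logcons} bound the two nonlinear remainders:
\begin{equation}\label{rem}
\begin{aligned}
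\av{\psi^4}&\le\av{\psi^2}\big(\av{\psi^2}+4I(\psi)\big)\le C\delta^2M,\\
\av{g^2\eta^{3/4}}&\le\av{g^8}^{1/4}\av\eta^{3/4}\le C\delta^{3/2}M .
\end{aligned}
\end{equation}
Average \eqref{Bpt}, multiply by $\lambda=\e/\delta$, and apply Proposition \ref{prop:NPI} and \eqref{diss}. With $Z=\av{\psi^2+2\delta\psi}$, the result is
\begin{equation}\label{Bfinal}
\lambda\av B\le\frac{19}{20}\Dcal-\frac\Gamma3\e\av{\psi^2}-c_0\lambda\av e+C\lambda|Z|\sqrt M+C(\lambda+\sqrt\delta)\,\e M .
\end{equation}
Next, average \eqref{Apt}. By the Cauchy--Schwarz inequality, \eqref{sizes} and \eqref{rem},
\[
\lambda|Z|\le\sigma^2|Y|+C\e\av e^{1/2}+C(\lambda+\delta)\,\e\sqrt M .
\]
Since $\e^2/\lambda=\delta\e$, Young's inequality bounds the term containing $Z$ in \eqref{Bfinal} by
\[
\frac{Y^2}{\e^4}+\frac{c_0}2\lambda\av e+C(\lambda+\delta)\,\e M .
\]
Adding Lemma \ref{lem:para}, we arrive at
\[
\lambda\av B+\Pcal_1+\Pcal_2-\Dcal\le\frac{Y^2}{\e^4}-\Big(\frac{\Dcal}{20}+\frac\Gamma3\e\av{\psi^2}+\frac{c_0}2\lambda\av e\Big)+C(\lambda+\sqrt\delta)\,\e M .
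\]
By \eqref{equiv} and $\lambda\ge\e$, the bracket is at least $2c_1\e M$ for some $c_1>0$ independent of $\delta_0$. For small $\delta_0$ the last term is at most $c_1\e M$. This proves Proposition \ref{prop:main}, and with it Theorems \ref{thm:vh} and \ref{thm:main}. \qed

\end{document}
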